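\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Fq{\mathbf F_q}
\newcommand\CO{\mathcal O}
\newcommand\CE{\mathcal E}
\newcommand\CF{\mathcal F}
\newcommand\CP{\mathcal P}
\newcommand\CB{\mathcal B}
\newcommand\CL{\mathcal L}
\newcommand\CW{\mathcal W}
\newcommand\CC{\mathcal C}
\newcommand\La{\Lambda}
\newcommand\w{\omega}
\newcommand\s{\sigma}
\newcommand\vp{\varpi}
\newcommand\ve{\varepsilon}
\newcommand\dd{\mathrm d}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\fso{\mathfrak{so}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}

\begin{document}
\title{Generalized Green functions of classical type\\ and hermitian lattices}
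\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusztig's algorithm expresses generalized Green functions through certain
functions $Y_j$, which it determines only up to scalars. Shoji treated these
scalars for $Sp_{2n}$ and $SO_N$ by means of split elements. We prove a closed
formula for $Y_j$ at every rational element, as a product of norm residue
symbols, in a setting attached to an arbitrary ramified quadratic extension of
$\Fq((\vp))$. Besides $Sp_{2n}$ and $SO_N$, it covers in characteristic $2$ the
outer components of $O^{\pm}_{2n}$, $GL_n.2$ and $GU_n.2$, and the symplectic and
orthogonal Lie algebras and their duals. It also shows that Shoji's statement for
the non-split group $SO^-_{2n}$ needs a correction.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

This paper deals with the normalization of the functions that enter Lusztig's
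algorithm for generalized Green functions. Let $G$ be a reductive group over
$\Fq$, of characteristic $p$, with Frobenius map $F$. The algorithm [L2, \S24]
writes the generalized Green functions in terms of functions $Y_j$, one for each
$F$-stable pair $j=(C,\CE)$ consisting of a unipotent class and an irreducible
equivariant local system on it. The function $Y_j$ is a characteristic function
of $\CE$. It is therefore known up to a scalar, and this scalar has to be found
by other means.

For $Sp_{2n}$ and $SO_N$, Shoji [S2] wrote down a normal form in each class,
called a split element. His main results (Theorems 4.2 and 4.3 there) assert that
the $Y_j$ take the value $1$ at these elements. Special linear and spin groups are
treated in [S1], [S3], and the ordinary Green functions of exceptional groups in
bad characteristic in [G], [Lu]. L\"ubeck and Shoji [LuS] determine the scalars
for all connected reductive groups, apart from one class in type $E_7$. These
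papers concern unipotent elements of connected groups. When $p=2$ there are
further Springer correspondences of classical type, which they do not cover:
those for disconnected groups ([L3], [MS]), and those for Lie algebras and their
duals ([X1], [X2], [X3]).

We extend the theorem of [S2] to a family of varieties depending on a ramified
quadratic extension $E/E_0$, of any conductor $d$, and on an integer $\s$ with
$0\le\s\le d$. The groups of [S2] are the cases $d\le2$, $\s\in\{0,d\}$. A
rational point determines a hermitian lattice over $E$, up to self-dual summands.
The pairs $(C,\CE)$ are indexed by the Lusztig--Spaltenstein symbols $S$ with
parameters $(r,s)=(d+\s,d-\s)$. We prove (Theorem 4.2) that the correctly
normalized characteristic function is
\[
Y_S=\prod_{i\in J(S)}\w\bigl((-1)^ia_i\bigr).
\]
Here $\w$ is the norm residue character of $E/E_0$, the $a_i$ come from a generic
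Gram--Schmidt process in the lattice, and the set $J(S)$ is read off from the
symbol. There is no restriction on $p$ or $q$, and the formula holds at every
rational point. It determines the scalars for the disconnected groups, Lie
algebras and dual Lie algebras just mentioned, including their twisted forms
(Theorem 4.4 and 4.11). It gives split elements in all cases other than the
non-split forms of $SO_{2n}$ and $\fso_{2n}$.

For $SO^-_{2n}$ the formula shows that [S2, Theorem 4.3 (i)] is not correct as
stated. In every characteristic there is a class in which no element has the
property asserted there (Theorem 4.5). Theorem 4.4 (i) gives the correct signs.
The formulations in [S3] and [LuS] involve a further choice, that of an extension
of a character of the component group, and we make no claim about them.

The proof does not use the classification of the classes. Its main step is an
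asymptotic count of overlattices (Theorem 2.2), which takes the place of the
twisted restriction theorem of [S2]. Several of the tools are borrowed. The
passage from isometries to hermitian forms is classical (see [Mi]), as is the
passage from torsion forms to lattices (see [W]). Hermitian lattices were
classified by Jacobowitz [J]. We describe them by a hermitian version of Beli's
good bases of norm generators [B], and prove what we need. Averaging over flags is
the device behind Hironaka's spherical functions [H]. For odd $p$ our signs are
discriminants of the usual forms on multiplicity spaces, and signs of this kind
are used for large $p$ by Waldspurger [Wa]. We do not treat exceptional Lie
algebras or exceptional disconnected groups.

\section{Hermitian lattices}

\para{1.1.}
Let $E/E_0$ be a ramified separable quadratic extension of non-archimedean local
fields, with residue field $\Fq$, involution $x\mapsto\bar x$ and rings of
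integers $\CO\supset\CO_0$. Let $v$ be the normalized valuation of $E$, $\pi$ a
uniformizer, $\vp=\pi\bar\pi$, and $\pi^d\CO$ the different. Let $\w$ be the
quadratic character of $E_0^\times$ with kernel $\Nm E^\times$. Put
$U^0=\CO_0^\times$ and $U^m=1+\vp^m\CO_0$. By [Se, V, \S3], $\w$ is trivial on
$U^d$ but not on $U^{d-1}$, and
\begin{equation*}\tag{1.1.1}
\begin{aligned}
\Tr(\pi^j\CO)&=\vp^{\lfloor (j+d)/2\rfloor}\CO_0,\\
\Nm(1+\pi^m\CO)&=U^m\cap\ker\w\qquad(1\le m\le d).
\end{aligned}
\end{equation*}
By \emph{base change} of degree $k$ we mean passage to the unramified extensions
of degree $k$. It replaces $q$ by $q^k$, preserves $d$, and composes $\w$ with the
norm. In particular it replaces $\w(a)$ by $\w(a)^k$ for $a\in E_0^\times$.

A \emph{lattice} is a free $\CO$-module $\La$ of finite rank $N$ with a
non-degenerate $E$-valued hermitian form $h$, linear in the first variable. We
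write $h[x]=h(x,x)$. The norm $n(\La)$ is the minimum of $v(h[x])$, and the scale
$s(\La)$ is the minimum of $v(h(x,y))$. A vector $x$ with $v(h[x])=n(\La)$ is a
\emph{norm generator}. Haar measures have total mass $1$. The constants in $O(\ )$
depend only on $N$, and in Corollary 2.7 also on $n$.

\para{1.2.}
Let $N=2$. Take a norm generator $x_1$ and a generator $x_2$ of the projection of
$\La$ on $x_1^\perp$. Then $\La=\CO x_1+\CO(cx_1+x_2)$ for some $c\in E$. Put
$\rho=h[x_2]/h[x_1]$. That $x_1$ is a norm generator means that
$\Tr(c\CO)\subset\CO_0$ and $\Nm c+\rho\in\CO_0$. So either $v(\rho)\ge0$, and we
take $c=0$, $m=0$, or else $v(\rho)=-2m$ and $v(c)=-m$ with $1\le m\le d$. The
primitive lines that differ from $\CO x_1$ modulo $\pi$ are spanned by the vectors
$y_\alpha=(c+\alpha)x_1+x_2$, $\alpha\in\CO$, and
\[
h[y_\alpha]=h[x_1]\,w(\alpha),\qquad w(\alpha)=\Nm(c+\alpha)+\rho\in\CO_0 .
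\]

\begin{lem} % 1.3
\textup{(i)} The set of $\alpha$ with $w(\alpha)\in\vp\CO_0$ has measure at most
$2/q$. If $v(\rho)=-2m$ with $0\le m<d$, it consists of one class modulo $\pi$
when $m<d-1$, and of $1+\w(-\rho)$ classes when $m=d-1$.

\textup{(ii)} If $v(\rho)\ge2d$, then $\w(h[y])=\w(h[x_1])$ for every norm
generator $y$.

\textup{(iii)} If $v(\rho)<2d$, the integral of $\w(w(\alpha))$ over the set where
$w(\alpha)$ is a unit has absolute value at most $1/q$.
\end{lem}

\begin{proof}
The image of the Haar measure under $\alpha\mapsto\Nm(c+\alpha)$ is the uniform
measure on the set of norms in $\Nm c+\CO_0$. This is clear for $m=0$ and follows
from (1.1.1) for $m\ge1$. So $w(\alpha)$ has density $1+\w(w-\rho)$ on $\CO_0$,
to be halved if $m=d$. This gives the bound in (i). If $m<d$, the set in (i) is a
union of classes modulo $\pi$, by (1.1.1). Their number is $1$ plus the mean of
$\w$ on $-\rho U^{m+1}$, which proves (i).

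In (ii), $y=\alpha x_1+\beta x_2$ with $\alpha$ a unit, so that
$h[y]\in h[x_1]\Nm(\alpha)U^d$.

The integral in (iii) is, up to the factor $1/2$,
\[
\int_{U^0}\w(w)\bigl(1+\w(w-\rho)\bigr)\,dw=\int_{U^0}\w(1-\rho w)\,dw .
\]
If $v(\rho)<0$, the integrand is $\w(-\rho)\w(w-\rho^{-1})$ and the integral is
zero. If $0\le v(\rho)<2d$, the integral over all of $\CO_0$ is zero, and
$\CO_0-U^0$ has measure $1/q$.
\end{proof}

\para{1.4.}
Let $P_i(\La)$ be the minimum of $v(\det M)$ over the sublattices $M$ of rank
$i$. Put $P_0=0$ and $R_i(\La)=P_i(\La)-P_{i-1}(\La)$. These integers are even. A
\emph{flag} $\CF$ is a chain $\La_1\subset\dots\subset\La_N=\La$ of primitive
sublattices of ranks $1,\dots,N$. It is \emph{good} if $v(\det\La_i)=P_i(\La)$ for
all $i$. To a good flag we attach an orthogonal basis $x_1,\dots,x_N$ of $E\La$,
where $x_i$ generates the projection of $\La_i$ on $\La_{i-1}^\perp$. Then
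$a_i=h[x_i]$ has valuation $R_i(\La)$. A good flag induces a good flag on each
subquotient $\La_j/\La_i$, which we regard as a lattice by orthogonal projection.

A sequence $R$ of even integers is \emph{admissible} if
\[
R_{i+1}\ge R_i-2d,\qquad R_{i+2}\ge R_i .
\]
An index $i$ is a \emph{descent} if $R_{i+1}<R_i$, and is \emph{hyperbolic} if
$R_{i+1}=R_i-2d$. Two descents are never adjacent. Let $x_1,\dots,x_N$ be an
orthogonal basis of a hermitian space such that the valuations $R_i$ of
$a_i=h[x_i]$ form an admissible sequence. A lattice is \emph{standard} for this
basis if it is the orthogonal sum of planes
\[
\CO x_i+\CO(c_ix_i+x_{i+1}),\qquad \Nm c_i+a_{i+1}/a_i\in\CO_0,
\]
one for each descent $i$, and of the lines $\CO x_i$ for the remaining indices. We
call these summands blocks. The first and last of the $R_i$ belonging to a block
$M$ are $n(M)$ and $2s(M)-n(M)$. Admissibility amounts to saying that both numbers
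increase weakly from block to block.

\medskip\noindent(1.4.1)\ \ \emph{A standard lattice for the given basis exists if
and only if $\w(-a_ia_{i+1})=1$ for every hyperbolic $i$. It is unique up to
isometry.}
\medskip

Indeed, if $R_i-R_{i+1}=2m>0$, we need a norm in $-(a_{i+1}/a_i)U^m$. There is
always one if $m<d$. By (1.1.1), two solutions satisfy
$c_i'\equiv\zeta c_i\bmod\CO$ with $\Nm\zeta=1$, and $x_i\mapsto\zeta x_i$ is an
isometry.

\begin{prop} % 1.5
\textup{(i)} If $\La$ is standard for $x_1,\dots,x_N$, the flag cut out by this
basis is good.

\textup{(ii)} Every lattice is standard for some basis.

\textup{(iii)} A lattice is standard for the basis attached to any good flag.

In particular good flags exist, $R(\La)$ is admissible, and base change preserves
$R(\La)$ and good flags.
\end{prop}

\begin{proof}
(i) Let $s_k$ be the scale of the block containing the index $k$. This sequence
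increases weakly. Put $\Sigma=s_1+\dots+s_i$. The given bases of the blocks yield
a basis $(e_I)$ of $\wedge^i\La$ with $v(h(e_I,e_J))\ge\Sigma$, and the
determinant of a sublattice of rank $i$ is $h[y]$ for some $y\in\wedge^i\La$. If
$i$ is not a descent, then $\Sigma=R_1+\dots+R_i$ and we are done.

Let $i$ be a descent, with $R_i=s+m$ and $R_{i+1}=s-m$. We must show that
$v(h[y])\ge\Sigma+m$. The cross terms of $h[y]$ are traces. They satisfy the bound
by (1.1.1), since $m\le d$ and $\Sigma+m$ is even. The number $h[e_I]$ is a product
of principal minors of the blocks. Compare it with the product of the determinants
of the blocks that precede $\{i,i+1\}$, which has valuation $\Sigma-s$. Omitting
$k$ indices from one of those blocks lowers the valuation by at most $ks$, and by
at most $s-m$ if $k=1$. Taking $k$ indices from any other block raises it by at
least $ks$, and by at least $s+m$ if $k=1$. One more index is taken than is
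omitted, so $k=1$ occurs. Hence $v(h[e_I])\ge\Sigma+m$.

(ii) The usual splitting process writes $\La$ as an orthogonal sum of lines and of
planes $M$ with $v(\det M)=2s(M)<2n(M)$. Choose such a decomposition with
$\sum(n(M)-s(M))$ minimal. By 1.2 it suffices to show that the pairs
$(n(M),2s(M)-n(M))$ form a chain in the product order. If not, there are summands
$M,M'$ whose norms and scales satisfy $n>n'$ and $2s-n<2s'-n'$. Let
$k=\max(0,s-s')$, and let $y$ be $\pi^k$ times a norm generator of $M'$. Then
$s\le v(h[y])<n$. So $M$ is a plane, with basis $e,f$ say.

The lattice $M_1=\CO(e+y)+\CO f$ has scale $s$, determinant of valuation $2s$, and
norm less than $n$. Also $h(M_1,M\perp M')\subset\pi^s\CO$. Therefore
$M\perp M'=M_1\perp M_1'$, where $M_1'$ is $M'$ with the form
\[
h(z,z')-h(z,y)h(y,z')\,h[f]/\det M_1 .
\]
The second term has valuation at least $2(k+s')+n-2s>n'$. So $M_1'$ has the same
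norm, scale and valuation of the determinant as $M'$. If $n(M_1)=s$, then $M_1$ is
a sum of two lines. In either case minimality is contradicted.

(iii) By (i) and (ii), $R(\La)$ is admissible. Let $\La'$ be the projection of
$\La$ on $x_1^\perp$. By induction it is standard for $x_2,\dots,x_N$. If
$cx_1+y\in\La$ with $y\in\La'$, then $\Nm c+h[y]/a_1\in\CO_0$. So $y\in\La$
whenever $v(h[y])\ge R_1$. If $R_2\ge R_1$, this gives $\La=\CO x_1\perp\La'$.
Otherwise $R_2<R_1\le R_3$, and $\La'=\CO x_2\perp\La''$ with $n(\La'')=R_3$. Then
$\La''\subset\La$, and its complement in $\La$ is a plane as in 1.2.
\end{proof}

\para{1.6.}
For a good flag $\CF$ and a subset $J$ of $[1,N]$, put
\[
\eta_i(\CF)=\w\bigl((-1)^ia_i\bigr),\qquad
\eta_J(\CF)=\prod_{i\in J}\eta_i(\CF).
\]
An index $i<N$ is a \emph{gap} if $R_{i+1}-R_i\ge2d$. Cutting $[1,N]$ after each
gap divides it into \emph{intervals}. If $i$ is hyperbolic, then $\{i,i+1\}$ is an
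interval, which we also call hyperbolic, and $\eta_i\eta_{i+1}=1$. By (1.4.1)
every admissible $R$ occurs, with every choice of signs $\eta_i$ that satisfies
these relations.

\begin{prop} % 1.7
\textup{(i)} The good flags have measure $1-O(q^{-1})$.

\textup{(ii)} If $J$ is a union of intervals, $\eta_J(\CF)$ does not depend on the
good flag $\CF$. We denote it by $\eta_J(\La)$.

\textup{(iii)} For any other $J$, the integral of $\eta_J$ over the good flags is
$O(q^{-1})$.

\textup{(iv)} For large $q$, a lattice is determined up to isometry by $R(\La)$
and the signs $\eta_J(\La)$.
\end{prop}

\begin{proof}
Fix a good flag $\CF_0$ and a reduced word $i_1,\dots,i_l$ for the longest element
of the symmetric group $S_N$. Obtain $\CF_k$ from $\CF_{k-1}$ by replacing its
member of rank $i_k$ by a uniformly chosen one that differs from it modulo $\pi$.
The flag $\CF_l$ is opposite to $\CF_0$ modulo $\pi$. Its distribution is
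invariant under the stabilizer of $\CF_0$ in $GL(\La)$, which is transitive on
such flags. So $\CF_l$ is uniformly distributed on a set of measure $1-O(q^{-1})$.
By Lemma 1.3 (i), applied to subquotients of rank two, all the $\CF_k$ are good
with probability $1-O(q^{-1})$. This proves (i).

If all the $\CF_k$ are good and $i$ is a gap, then $\w(\det\La_i)$ never changes,
by Lemma 1.3 (ii). So its value at $\CF_0$ is taken on a set of measure
$1-O(q^{-1})$. This proves (ii) for large $q$, and base change of odd degree gives
it for all $q$.

In (iii), there is an $i<N$ which is not a gap, such that $J$ contains exactly one
of $i,i+1$. Integrate first over $\La_i$, with the other members fixed, and use
Lemma 1.3 (iii). For large $q$ the same lemma shows that, if $i<N$ is not a gap,
we can change the sign $\w(\det\La_i)$ of a good flag by moving only $\La_i$. So
two lattices with the same invariants have good flags with the same $\eta_i$, and
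(iv) follows from (1.4.1).
\end{proof}

\section{A branching rule for overlattices}

\para{2.1.}
Put $\nu_i=R_i/2+d(i-1)$. Then $R$ is admissible if and only if
$\nu_{i+1}\ge\nu_i$ and $\nu_{i+2}\ge\nu_i+2d$. The index $i$ is hyperbolic if
$\nu_{i+1}=\nu_i$, and is a gap if $\nu_{i+1}-\nu_i\ge2d$.

A \emph{symbol} of size $N$ is an ordered pair $S=(A,B)$ of finite sets of
integers, its rows, with $|A|+|B|=N$, such that two entries of the same row differ
by at least $2d$. Let $\nu(S)$ be the list of all entries in increasing order. It
is admissible. Put
\[
J(S)=\{i \text{ even}\mid \nu_i\in A\}\cup\{i\text{ odd}\mid \nu_i\in B\}.
\]
Here two equal entries are assigned to the two rows in either order, so a
hyperbolic interval may be put into $J(S)$ or left out. A distribution of an
admissible sequence into two rows is a symbol exactly when the rows alternate
along each interval, that is, when the set $J$ is a union of intervals. We can
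therefore define
\begin{equation*}\tag{2.1.1}
Y_S(\La)=\begin{cases}\eta_{J(S)}(\La)&\text{if }\nu(\La)=\nu(S),\\
0&\text{otherwise.}\end{cases}
\end{equation*}
Write $S\to S'$ if the symbol $S'$ arises from $S$ by adding $1$ to one entry. Put
\[
\delta(\La)=\tfrac12\bigl(P_1(\La)+\dots+P_{N-1}(\La)\bigr).
\]
This depends only on $\nu(\La)$, so $\delta(S)$ is defined as well.

\begin{thm} % 2.2
Let $\La'$ run over the lattices containing $\La$ with $\La'/\La$ of length one.
Then $\sum_{\La'}q^{\delta(\La')-\delta(\La)}=O(1)$, and for every symbol $S$ of
size $N$
\[
\sum_{\La'}q^{\delta(\La')-\delta(\La)}\,Y_S(\La')
=\sum_{S\to S'}Y_{S'}(\La)+O(q^{-1}).
\]
\end{thm}

\para{2.3.}
We may assume that $q$ is large. The lattices $\La'=\La+\CO\pi^{-1}x$ correspond
to the points $x$ of the projective space of $\La/\pi\La$. We have
\[
P_i(\La')=P_i(\La)-2\epsilon_i,\qquad\epsilon_i\in\{0,1\},\quad
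\epsilon_0=0,\quad\epsilon_N=1 .
\]
The \emph{type} of $\La'$ is the least $j$ such that $\epsilon_i=1$ for all
$i\ge j$. We call $\La'$ \emph{simple} if also $\epsilon_i=0$ for all $i<j$. This
means that $\nu(\La')$ arises from $\nu(\La)$ by lowering the $j$-th term by $1$.
For $\La'$ of type $j$ we have
\begin{equation*}\tag{2.3.1}
\delta(\La)-\delta(\La')\ge N-j,
\end{equation*}
with equality if and only if $\La'$ is simple.

We say that $\La'$ has \emph{position} $j$ with respect to a flag $\CF$ of $\La$ if
$x$ lies in $\La_j$ but not in $\La_{j-1}$ modulo $\pi$. In that case
$\La_i'=\La'\cap E\La_i$ equals $\La_i$ for $i<j$, and contains it with colength
one for $i\ge j$. For given $\La'$, the flags for which it has position $j$ have
measure $q^{j-N}(1+O(q^{-1}))$.

\begin{lem} % 2.4
\textup{(i)} Let $\La'$ be of type $j$. Among the flags for which it has position
$j$, the proportion of good ones is $1-O(q^{-1})$.

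\textup{(ii)} The number of $\La'$ of type $j$ is $O(q^{N-j})$.
\end{lem}

\begin{proof}
(i) Choose $\CF$ uniformly among these flags. The distribution is invariant under
$K=GL(\La)\cap GL(\La')$. For $i<j$, the group $K$ is transitive on the primitive
sublattices of $\La$ of rank $i$ that do not contain $x$ modulo $\pi$. These have
measure $1-O(q^{-1})$. So $v(\det\La_i)=P_i(\La)$ with probability $1-O(q^{-1})$,
by Proposition 1.7 (i). For $i\ge j$, the group $K$ is transitive on the primitive
sublattices of $\La'$ of rank $i$ that are not contained in $\La$. In the same way
$v(\det\La_i')=P_i(\La')$ with probability $1-O(q^{-1})$. Since $\epsilon_i=1$,
this again says that $v(\det\La_i)=P_i(\La)$.

(ii) By (i), it suffices to show that for a good flag there are only $O(1)$
lattices $\La'$ of type $j$ and position $j$. This is clear for $j=1$. Let $j>1$,
$M=\La_j$ and $M'=\La'_j$. Then $M'$ determines $\La'$. We have
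$P_j(M')=P_j(M)-2$, and $P_{j-1}(M')=P_{j-1}(M)$ because $\epsilon_{j-1}=0$. The
$\CO$-dual $M^\#$ has norm $P_{j-1}(M)-P_j(M)$, and likewise for $M'$. So $M'^\#$
is a sublattice of colength one in $M^\#$ that contains no norm generator of
$M^\#$. The vectors of $M^\#$ that are not norm generators have measure
$O(q^{-1})$, while $k\le q$ sublattices of colength one cover a set of measure at
least $k/2q$. The claim follows.
\end{proof}

\begin{lem} % 2.5
Suppose that the sequence $R'$ obtained from $R=R(\La)$ by lowering $R_j$ by $2$
is admissible. Let $\CF$ be a good flag. The number of $\La'$ of position $j$ with
$R(\La')=R'$ is $1+\eta_{j-1}(\CF)\eta_j(\CF)$ if $j-1$ is hyperbolic for $R'$,
and is $1$ otherwise. For each of them $(\La_i')$ is a good flag with the same
signs $\eta_i$ as $\CF$.
\end{lem}

\begin{proof}
For such a $\La'$ the flag $(\La_i')$ is good, with basis
$x_1,\dots,\pi^{-1}x_j,\dots,x_N$. This gives the last assertion. By
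Proposition 1.5 we have to count the standard lattices for this basis that contain
$\La$. Admissibility of $R'$ shows that we cannot have both that $j-1$ is a descent
of $R'$ and that $j$ is a descent of $R$. Blocks that do not involve the changed
indices must agree, since they have equal determinants.

Suppose that $j-1$ is a descent of $R'$. Then $\La$ and $\La'$ split off lattices
of rank two on the indices $j-1,j$. In the notation of 1.2, the one for $\La'$ is
$\CO x_{j-1}+\CO\pi^{-1}y_\alpha$ with $\alpha\in\CO/\pi\CO$. It is standard if and
only if $w(\alpha)\in\vp\CO_0$. Lemma 1.3 (i) gives the number, because
$\w(-\rho)=\eta_{j-1}\eta_j$.

If $j$ is a descent of $R$, the only possibility on the indices $j,j+1$ is
$\CO\pi^{-1}x_j+\CO(c_jx_j+x_{j+1})$, and this lattice is standard. In the
remaining case the block $\CO x_j$ is replaced by $\CO\pi^{-1}x_j$.
\end{proof}

\para{2.6.}
We prove Theorem 2.2. The first assertion follows from (2.3.1) and Lemma 2.4 (ii).
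These also show that the non-simple $\La'$ contribute $O(q^{-1})$. So we may assume
that $\nu(S)$ arises from $\nu(\La)$ by lowering the $j$-th term. Count the pairs
$(\CF,\La')$, with $\CF$ good and $\La'$ of position $j$, in two ways. With
$J=J(S)$, Lemmas 2.4 and 2.5 give
\[
q^{j-N}\sum_{\La'}Y_S(\La')=\sum_{J'}\int_{\CF\text{ good}}\eta_{J'}(\CF)\,d\CF
+O(q^{-1}).
\]
Here $J'$ takes the value $J$, and also the symmetric difference of $J$ and
$\{j-1,j\}$ if $j-1$ is hyperbolic for $\nu(S)$. These sets $J'$ describe exactly
the distributions of $\nu(\La)$ into two rows that arise by adding $1$ to an entry
of $S$. The second one occurs when that entry lies in both rows. By 2.1 and
Proposition 1.7, the integral is $Y_{S'}(\La)+O(q^{-1})$ if the distribution is a
symbol $S'$, and is $O(q^{-1})$ otherwise. The theorem is proved.

Let $\mu(S_0,S)$ be the number of paths $S_0\to\dots\to S$. Induction on $n$ now
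gives the following.

\begin{cor} % 2.7
Put $e=\delta(\La)-\delta(S_0)$. Consider the chains
$\La\subset\La^{(1)}\subset\dots\subset\La^{(n)}$ with steps of length one and
$\nu(\La^{(n)})=\nu(S_0)$, where $n=\sum_i(\nu_i(\La)-\nu_i(S_0))$. Their number
is $O(q^e)$, and
\[
\sum Y_{S_0}(\La^{(n)})=q^e\Bigl(\sum_S\mu(S_0,S)\,Y_S(\La)+O(q^{-1})\Bigr).
\]
\end{cor}

\section{Unipotent classes and nilpotent orbits}

\para{3.1.}
Fix an integer $\s$ with $0\le\s\le d$. A \emph{module} is an $\CO$-module $V$ of
finite length, with a non-degenerate hermitian form
$h:V\times V\to E/\pi^{-\s}\CO$ and a map $\kappa:V\to E_0/\CO_0$, such that
\[
\kappa(x+y)-\kappa(x)-\kappa(y)=\Tr h(x,y),\qquad
\kappa(fx)=\Nm(f)\kappa(x)\quad(f\in\CO),
\]
and such that $\kappa(x)$ has image $h(x,x)$ in $E/\pi^{-\s}\CO$. A submodule is
\emph{isotropic} if $h$ and $\kappa$ vanish on it.

A lattice is \emph{integral} if $n(\La)\ge0$ and $s(\La)\ge-\s$. Let $\La^\vee$ be
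its dual with respect to $\pi^{-\s}\CO$. Then $V(\La)=\La^\vee/\La$ is a module,
with $\kappa$ induced by $h[\ ]$. The integral lattices $\La'\supset\La$ correspond
to the isotropic submodules $U$ of $V(\La)$, and $V(\La')=U^\perp/U$.

We call $\La$ \emph{stable} if $(R_1,R_2)=(0,-2\s)$. We call a symbol $(A,B)$
\emph{stable} if $\min A=0$ and $\min B=d-\s$. When $\s=0$ we require in both cases
that $N$ be odd. Stable lattices are integral, by Proposition 1.5. Every integral
lattice has $P_1\ge0$ and $P_2\ge-2\s$. So an integral overlattice of a stable
lattice is stable. We identify a stable symbol with its \emph{shift}
\[
\bigl(\{0\}\cup(A+2d),\ \{d-\s\}\cup(B+2d)\bigr).
\]
The resulting classes are the $(r,s)$-symbols of [LS] (see [S2, 3.2]) for
$r=d+\s$ and $s=d-\s$.

\begin{lem} % 3.2
\textup{(i)} Every module $V$ is isomorphic to $V(\La)$ for a stable lattice $\La$.

\textup{(ii)} The sequence $\nu(\La)$, up to shift, and the numbers $Y_S(\La)$ for
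stable $S$ depend only on $V$. We denote them by $\nu(V)$ and $Y_S(V)$.

\textup{(iii)} For large $q$ these invariants determine $V$.
\end{lem}

\begin{proof}
Let $M_0$ be a lattice with $R=(0,-2\s)$. It is integral and self-dual.

(i) Take a minimal generating set $v_1,\dots,v_r$ of $V$. Lift the $h(v_i,v_j)$,
$i<j$, to $E$ and the $\kappa(v_i)$ to $E_0$ in any way. This defines a hermitian
form on $\CO^r$. The dual of $\CO^r$ meets $\CO^r$ in the kernel $\La_*$ of
$\CO^r\to V$. As $\La_*\subset\pi\CO^r$, the dual equals $\La_*$. Hence
$V=V(\La_*)$. Now add copies of $M_0$, and for $\s=0$ a self-dual line if
necessary.

(ii) Let $V(\La)=V(\La')$. The pairs in $\La^\vee\oplus\La'^\vee$ with the same
image in $V$ form an integral self-dual lattice $M$ for the form $h-h'$. The
sublattice $\Delta=\{(y;0,y)\mid y\in\La'\}$ of $\La'\perp M$ is totally isotropic.
Since $M$ maps onto $\La'^\vee$, some sublattice $\Delta'$ of $M$ is in perfect
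duality with $\Delta$. Then $M'=\Delta\oplus\Delta'$ is self-dual and splits off,
with complement $\Delta^\perp/\Delta\simeq\La$. Thus
\[
M_0\perp M\perp\La'\simeq M_0\perp M'\perp\La .
\]
The ranks of $M$ and $M'$ are even. For $\s=0$ this is due to our convention, and
for $\s>0$ to the absence of integral self-dual lines. The sequence
$R(M_0\perp M)$ is admissible, begins with $0,-2\s$, and has mean $-\s$. So it is
$(0,-2\s,\dots,0,-2\s)$, and the same holds for $M_0\perp M'$. Consequently both
sides are standard for the concatenated bases. Their sequences $\nu$ are shifts of
$\nu(\La')$ and $\nu(\La)$, and shifting a stable symbol only translates $J(S)$
by $2$. This proves (ii).

(iii) By Proposition 1.7 (iv), the only other invariant of $\La$ is the sign of the
first interval. It is $1$ if $\s=d$. If $\s<d$, we can change it by multiplying
$a_1$ by a unit that is not a norm. This affects only a self-dual summand.
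\end{proof}

\para{3.3.}
From now on $E=\Fq((t))$, $\pi=t$ and $E_0=\Fq((\vp))$. Choose a differential form
$\theta$ on $E$ of valuation $\s$, and put
\[
\beta(x,y)=\Res_E\bigl(h(x,y)\theta\bigr),\qquad
Q(x)=\Res_{E_0}\bigl(\kappa(x)\,\dd\vp\bigr).
\]
The form $\dd\vp$ has valuation $d$, so $\gamma_j=\Tr(t^j\theta/\dd\vp)$ lies in
$\CO_0$. Write $\gamma_j=\sum_i\gamma_{ji}\vp^i$. Then a module is the same thing
as an $\Fq$-vector space with a nilpotent operator $t$, a non-degenerate bilinear
form $\beta$ and a quadratic form $Q$, such that
\begin{equation*}\tag{3.3.1}
\begin{gathered}
\beta(tx,y)=\beta(x,\bar ty),\qquad
\beta(y,x)=\beta\bigl((\bar\theta/\theta)x,y\bigr),\\
Q(x+y)-Q(x)-Q(y)=\beta\bigl((\dd\vp/\theta)x,y\bigr),\\
\beta(t^jx,x)=\textstyle\sum_i\gamma_{ji}\,Q(t^ix)\qquad(j=0,1).
\end{gathered}
\end{equation*}
Indeed, $h(x,y)$ is recovered from the values $\beta(t^ix,y)$, and $\kappa(x)$ from
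the values $Q(t^ix)$. The first two lines say that $h$ is hermitian and that
$\kappa$ has polar form $\Tr h$. The last line, applied to all $t^ix$, says that
$\kappa(x)$ has image $h(x,x)$, since $\CO=\CO_0+t\CO_0$. The relation
$\kappa(fx)=\Nm(f)\kappa(x)$ follows on expanding $f$ in powers of $t$. A submodule
is isotropic if and only if $\beta$ and $Q$ vanish on it.

\para{3.4.}
Take the involution for which $u=1+t$ satisfies $\bar u=u^{-1}$. Then $d=1$ if $p$
is odd and $d=2$ if $p=2$. With $\theta_0=\dd u/u$ we have
$\bar\theta_0=-\theta_0$ and $\dd\vp=(u^{-1}-u)\theta_0$.

\medskip
(a) Let $\s=0$ and $\theta=\theta_0$, so that $(\gamma_0,\gamma_1)=(0,-1)$. Then
(3.3.1) says that $\beta$ is alternating and $u$-invariant, and that
$Q(x)=-\beta(tx,x)$. Modules are unipotent elements of symplectic groups.

(b) Let $\s=d$ and $\theta=\dd\vp$, so that $(\gamma_0,\gamma_1)=(2,-\vp)$. Then
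(3.3.1) says that $Q$ has polar form $\beta$ and that $Q(ux)=Q(x)$. Modules are
unipotent elements of full orthogonal groups, of even dimension if $p=2$.

(c) Let $p=2$, $\s=1$ and $\theta=t\theta_0$, so that
$(\gamma_0,\gamma_1)=(1,\vp)$. Then (3.3.1) reduces to
$\beta(y,x)=\beta(u^{-1}x,y)$ and $Q(x)=\beta(x,x)$. The non-degenerate bilinear
forms on $V$ make up the outer component of $GL(V).2$, the extension of $GL(V)$ by
the graph automorphism, and the square of $\beta$ is $u^{\pm1}$. Modules are the
unipotent elements of this component.

\para{3.5.}
Let $p=2$. Take $d$ even with $d\ge2\dim V+2$, and define $E$ by
$t^2+\vp^{d/2}t+\vp=0$. Then $t+\bar t=\vp^{d/2}$, so $\bar t$ acts on $V$ as $t$.
For even $\s$ take $\theta=\vp^{(\s-d)/2}\dd\vp$, which gives
$(\gamma_0,\gamma_1)=(0,\vp^{\s/2})$. For $\s=d-1$ take $\theta=\dd\vp/t$, which
gives $(\gamma_0,\gamma_1)=(\vp^{d/2-1},0)$. In all these cases $\beta$ is
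symplectic, and (3.3.1) takes the following form.

\medskip
(d) $\s=0$. Here $t\in\fsp(V)$ and $Q(x)=\beta(tx,x)$.

(e) $\s=d$. Here $Q$ has polar form $\beta$, and $\beta(tx,x)=0$, that is,
$t\in\fso(V)$. Recall that $\fso(V)\simeq\wedge^2V\simeq\fso(V)^*$.

(f) $\s=d-1$. Here $Q$ has polar form $\beta(tx,y)$. The space $\fsp(V)^*$ is the
space of quadratic forms on $V$, and these $Q$ are its nilpotent elements (see
[X2]).

(g) $\s=d-2$. Here $\beta(tx,x)=0$ and $Q$ has polar form $\beta(tx,ty)$. Write $V$
as the quotient of a non-degenerate quadratic space $(\tilde V,\tilde Q)$ of odd
dimension by the radical of its polar form. Since the field is perfect, $t$ has a
unique lift $X$ that kills the radical and satisfies $\tilde Q\circ X=Q$. So
$X\mapsto(t,Q)$ is an equivariant bijective morphism from the nilpotent cone of
$\fso(\tilde V)$ to the variety of these pairs.

\medskip
In each case the Springer fibre is the variety of flags of isotropic submodules, up
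to a bijective morphism in (g). In (e) the member of dimension $\frac12\dim V$ is
omitted. For $\xi\in\mathfrak g^*$, the Springer fibre means the variety of Borel
subgroups on whose Lie algebra $\xi$ vanishes.

If $\s=d$, the rank $N$ has the parity of the number of Jordan blocks of $t$, by
the proof of Lemma 3.2. So $N$ is even for $SO_{2n}$ and $\fso_{2n}$. It is odd for
$SO_{2n+1}$ with $p$ odd, and for the outer component of $O_{2n}$ with $p=2$. Put
$\ve(V)=\eta_{[1,N]}(\La)$.

\begin{lem} % 3.6
Let $\s=d$. Fix $\dim V>0$ and the parity of $N$. Then the two values of $\ve(V)$
correspond to the two isometry classes of $Q$. For even $N$, we have $\ve(V)=1$ if
and only if $Q$ is split.
\end{lem}

\begin{proof}
Passing to an integral overlattice changes neither $\ve$ nor the Witt class of $Q$.
So let $\La$ be a maximal integral lattice. A primitive isotropic vector $x$
satisfies $h(x,\La)=\pi^{-d}\CO$, by maximality. It therefore lies in a self-dual
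plane, which splits off. On an anisotropic space the only maximal integral lattice
is $\{x\mid h[x]\in\CO_0\}$. Thus the Witt class of $Q$ depends only on the
anisotropic kernel of $E\La$, that is, on $\ve$ and the parity of $N$. It is zero
if $N$ is even and $\ve=1$. Both classes of $Q$ occur, as one sees by taking $t=0$,
or a reflection for $u$. The lemma follows.
\end{proof}

\para{3.7.}
We return to arbitrary $E/E_0$ and $\s$. The triples $(t,\beta,Q)$ on
$\bar{\mathbf F}_q^{\,l}$ that satisfy (3.3.1) form a variety over $\Fq$ with an
action of $GL_l$. Its points over $\mathbf F_{q^k}$ are the modules of length $l$
after base change of degree $k$. All signs become $1$ after base change of even
degree. So by Lemma 3.2 the orbits are classified by $\nu$. By 1.6, each orbit $C$
contains an $\Fq$-point $V^\bullet$ whose lattice has $\eta_i=1$ for all $i$. We
call $V^\bullet$ the \emph{split} module in $C$. By the characteristic function of
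a local system with a Frobenius structure we mean the family of its trace functions
over all the fields $\mathbf F_{q^k}$.

\begin{prop} % 3.8
For each stable symbol $S$ with $\nu(S)=\nu(C)$, there is an equivariant local
system $\CE_S$ of rank one on $C$, with a Frobenius structure, whose characteristic
function is $Y_S$. Over $\bar{\mathbf F}_q$ the $\CE_S$ are pairwise
non-isomorphic, and every irreducible equivariant local system on $C$ is one of
them.
\end{prop}

\begin{proof}
In the proof of Lemma 3.2 (i), use truncated Laurent series as lifts. The Gram
matrix on $\CO^r$ then depends polynomially on $(V,v_1,\dots,v_r)$, and its
determinant has constant valuation. So the coefficients of the Gram matrix of $\La$
are regular functions. Add as further parameters $N$ vectors of $\La$, whose
coordinates are polynomials in $t$ of bounded, large degree. Impose the open
condition that the $i$-th leading principal minor $D_i$ of their Gram matrix has
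valuation $P_i$, for all $i$. We obtain an open subset $\CC$ of the product of $C$
with an affine space, and $\CC\to C$ is surjective.

Each $D_i\vp^{-P_i/2}$ gives a morphism from $\CC$ to the connected algebraic group
$U^0/U^d$. On this group the Lang covering and $\w$ define a local system of order
two with characteristic function $\w$. A tensor product of its pull-backs, twisted
by a sign, is a local system $\CL_S$ on $\CC$ with characteristic function $Y_S$.

Pull $\CC$ back along $GL_l\to C$, $g\mapsto gV^\bullet$. The result is
irreducible, and on it $\CL_S$ has characteristic function $1$. So it is trivial
there, by Chebotarev's theorem. It follows that $\CL_S$ is already trivial on the
pull-back of $\CC$ to $GL_l/\Aut(V^\bullet)^0$. Hence it comes from a character of
the component group of $\Aut(V^\bullet)$, that is, from an equivariant local system
$\CE_S$ on $C$. The fibres of $\CC\to C$ are connected, so the Frobenius structure
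descends. A rational point $V$ of $C$ lifts to $\CC$ over all extensions of large
degree $k$. So the trace on $\CE_S$ at $V$ and $Y_S(V)$ have the same $k$-th power
for all large $k$, and they are equal.

If $S\ne S'$, then $Y_SY_{S'}$ is not constant, by 1.6. So $\CE_S$ and $\CE_{S'}$
are not isomorphic. By Lemma 3.2 (iii) the $Y_S$ span the invariant functions on
$C(\mathbf F_{q^k})$ for large $k$. Characteristic functions of distinct
irreducible equivariant local systems are linearly independent, so there are no
others.
\end{proof}

\section{Main results}

\para{4.1.}
Let $E/E_0$ and $\s$ be as in 3.7. Let $S_0$ be a stable symbol and $C_0$ the
corresponding orbit. Let $C$ be an orbit of modules whose length exceeds that of
the modules in $C_0$ by $2n$. For $V\in C$ put
\[
\CP_V=\{V_1\subset\dots\subset V_n\mid V_i\text{ isotropic of length }i,\
V_n^\perp/V_n\in C_0\}.
\]
The equivariant local system $\CE_{S_0}$ induces a local system $\dot\CE_{S_0}$ on
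$\CP_V$. We assume that $C$ and $C_0$ are represented by sequences $\nu$ of the
same large size $N$, since otherwise $\CP_V$ is empty. Put
$e=\delta(C)-\delta(C_0)$. The following is our general result. No cuspidality is
assumed in it.

\begin{thm} % 4.2
We have $\dim\CP_V\le e$, and as a representation of $\Aut(V)$
\[
H^{2e}_c(\CP_V,\dot\CE_{S_0})=\bigoplus_SM_S\otimes(\CE_S)_V,\qquad
\dim M_S=\mu(S_0,S),
\]
where $S$ runs over the stable symbols with $\nu(S)=\nu(C)$. For every $V\in C^F$,
the Frobenius map acts on the summand indexed by $S$ as the scalar
\[
q^e\,Y_S(V)=q^e\prod_{i\in J(S)}\w\bigl((-1)^ia_i\bigr).
\]
In particular it acts on the whole space as $q^e$ when $V=V^\bullet$.
\end{thm}

\para{4.3.}
We apply this to the following cases.

\medskip
(I) $Sp_{2n}$ and $SO_N$, for any $p$.

(II) The outer components of $O_{2n}$ and of $GL_n.2$, for $p=2$.

(III) $\fsp_{2n}$, $\fsp_{2n}^*$, $\fso_{2n}\simeq\fso_{2n}^*$ and $\fso_{2n+1}$,
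for $p=2$.

(IV) $\fso_{2n+1}^*$, for $p=2$.

\medskip\noindent
The Frobenius map is defined by any rational structure on the underlying space and
form. For $GL_n.2$ it may also be unitary.

In (I) and (II), let $(L,C_0,\CE_0)$ be an $F$-stable cuspidal datum, with $L$ a
Levi subgroup of an $F$-stable parabolic subgroup $P$. For $u$ in a unipotent class
$C$ and $u_0\in C_0$, put
\[
\CP_u=\{gP\in G^0/P\mid g^{-1}ug\in C_0U_P\},\qquad
e=\tfrac12\bigl(\dim Z_G(u)-\dim Z_L(u_0)\bigr).
\]
Thus $e$ is the number $(a_0+r)/2$ of [S2]. By [L1, 6.5] and [L3],
\begin{equation*}\tag{4.3.1}
H_c^{2e}(\CP_u,\dot\CE_0)=\bigoplus_{j=(C,\CE)}V_j\otimes\CE_u ,
\end{equation*}
where $j$ runs over the pairs on $C$ in the series of the datum, and $V_j$ is an
irreducible module for the relative Weyl group $\CW$. Suppose that $F$ acts
trivially on $\CW$. Then, for $u\in C^F$, it acts on the $j$-th summand as the
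scalar $q^eY_j(u)$, where $Y_j$ is Lusztig's function (see [S1, \S1] and
[S2, 1.10]). In (III) and (IV) we take $L=T$, so that $\CP_u$ is the Springer fibre
$\CB_u$, and we put $e=\dim\CB_u$. Then (4.3.1) holds by [X1], [X2], and we define
$Y_j$ in the same way.

The action of $F$ on $\CW$ is trivial, except for $L=T$ in the non-split forms of
$SO_{2n}$ and $\fso_{2n}$. That case is treated in 4.11.

\begin{thm} % 4.4
In the cases \textup{(I)--(IV)}, assume that $F$ acts trivially on $\CW$.

\textup{(i)} The local system $\CE_0$ is the restriction of some $\CE_{S_0}$. Give
it the Frobenius structure with characteristic function $Y_{S_0}$. Then for each
$j=(C,\CE)$ in the series, $\CE$ is the restriction of some $\CE_S$ with
$\mu(S_0,S)>0$, and
\[
Y_j(u)=Y_S(u)\qquad\text{for all }u\in C^F .
\]
In case \textup{(IV)}, $\CE_S$ and $Y_S$ are as defined in \textup{4.9}.

\textup{(ii)} Exclude the non-split forms of $SO_{2n}$ and $\fso_{2n}$. Then split
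elements exist. That is, one can choose $u^\bullet\in C^F$ in every $F$-stable
class, so that $Y_j(u^\bullet)=1$ for all $j$ in all series, when the Frobenius
structure of $\CE_0$ is normalized to be the identity at $u_0^\bullet$.
\end{thm}

For the split groups in (I), the existence statement (ii) is [S2, Theorem 4.2]. The
next result shows that it does not extend to $SO^-_{2n}$, contrary to
[S2, Theorem 4.3 (i)].

\begin{thm} % 4.5
Let $d=1$ if $p$ is odd and $d=2$ if $p=2$. Let $G=SO_{16d}$ with $F$ non-split,
and let $C$ be the class with Jordan blocks $(d,3d,5d,7d)$. Take the cuspidal datum
with $L=GL_1^{6d}\times SO_{4d}$. Then for every $u\in C^F$ and every Frobenius
structure on $\CE_0$, the Frobenius map does not act on
$H^{2e}_c(\CP_u,\dot\CE_0)$ as a scalar. So the numbers $Y_j(u)$, for the pairs $j$
on $C$ in this series, are never all equal.
\end{thm}

\para{4.6.}
We prove Theorem 4.2. Let $V=V(\La)\in C^F$ with $\La$ stable of rank $N$. By 3.1
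and Lemma 3.2, the points of $\CP_V$ over $\mathbf F_{q^k}$ are the chains of
Corollary 2.7, taken after base change of degree $k$. Their number is $O(q^{ke})$.
So $\dim\CP_V\le e$ by the Lang--Weil estimate. The symbols $S$ with
$\nu(S)=\nu(C)$ and $\mu(S_0,S)>0$ are stable. By the trace formula, Deligne's
bound on weights [D, 3.3.4] and Corollary 2.7,
\begin{equation*}\tag{4.6.1}
q^{-ke}\Tr\bigl(F^k,H_c^{2e}(\CP_V,\dot\CE_{S_0})\bigr)
=\sum_S\mu(S_0,S)\,Y_S(V)^k+o(1)
\end{equation*}
as $k\to\infty$. The space $H_c^{2e}$ is a sum of lines, one for each component of
dimension $e$ on which $\dot\CE_{S_0}$ is generically trivial. The map $q^{-e}F$
permutes these lines and has finite order. So the two main terms of (4.6.1) are
periodic in $k$, and the error term is zero. The same holds for the points of $C$
over any finite extension of $\Fq$.

As $V$ varies, the spaces $H_c^{2e}$ form an equivariant local system on $C$. By
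Proposition 3.8 it has the form $\bigoplus M_S\otimes\CE_S$, and $q^{-e}F$ induces
an operator $\phi_S$ of finite order on $M_S$. The functions $Y_S$ are linearly
independent on $C(\mathbf F_{q^k})$. So (4.6.1) gives $\Tr\phi_S^k=\mu(S_0,S)$ for
all $k\ge1$. Therefore $\phi_S=1$ and $\dim M_S=\mu(S_0,S)$. The theorem is proved.

\para{4.7.}
We prove Theorem 4.4 in the cases (I)--(III), leaving the unitary case to 4.8. For
$p=2$, the group $SO_{2n+1}$ is reduced to $Sp_{2n}$ by the bijective isogeny. In
the other cases, 3.4 and 3.5 attach a module $V$ to $u$. The component group of
$Z_{G^0}(u)$ is a subgroup of that of $\Aut(V)$, which is abelian by
Proposition 3.8. So every irreducible $G^0$-equivariant local system is the
restriction of some $\CE_S$.

By the classification of cuspidal data ([L1], [LS], [L3]; see also [S2, 3.1]), $P$
is the stabilizer of a flag $V_1\subset\dots\subset V_n$ with $\dim V_i=i$, together
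with the orthogonal flag. The cuspidal pair lives on $V_n^\perp/V_n$. In the
orthogonal case it is unique, so $C_0$ is stable under the full orthogonal group.
Hence $\CP_u=\CP_V$. For $L=T$ we take $J(S_0)=\emptyset$.

We check that the two meanings of $e$ agree. Let $S_*$ be the stable symbol of size
$N$ with $J(S_*)=\emptyset$ and the smallest possible entries. For $S_*$ the
variety $\CP_V$ is $\CB_u$, or two copies of it. There is a path from $S_*$ to the
symbol on $C$ with $J=\emptyset$. So $\dim\CB_u=\delta(C)-\delta(S_*)$ by
Theorem 4.2, and likewise for $u_0$. The number $\dim Z_G(u)-2\dim\CB_u$ is the
rank of the component containing $u$ ([Sp, II, 10.15]), and it is the same for
$u_0$ in $L$. So the two values of $e$ are equal. Comparing (4.3.1) with
Theorem 4.2, we obtain (i).

For (ii) we take $u^\bullet=V^\bullet$, and we must check that it carries the given
form. This matters only in the orthogonal cases with $\s=d$. If $N$ is even, the
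form on $V^\bullet$ is split, by Lemma 3.6. When the orbit breaks into two
$SO$-classes, we use $V^\bullet$ and its conjugate by a rational reflection. If $N$
is odd, the modules $V^\bullet$ serve for the form with $\ve=1$. For the other form
we use the lattices with $\eta_i=-1$ for all $i$. On them $Y_S=(-1)^{|J(S)|}$. Since
$|J(S)|\equiv|B|+\lfloor N/2\rfloor\pmod 2$, this sign is constant in a series, and
the normalization at $u_0^\bullet$ removes it.

\para{4.8.}
Let $D$ be the outer component of $GL_n.2$. A unitary Frobenius map has the form
$F=\operatorname{ad}(g)F_0$, where $F_0$ is split and $g\in D^{F_0}$ normalizes $P$
and $L$. For $u\in D$ we have
$\operatorname{ad}(g)u=\operatorname{ad}(gu^{-1})u$, with $gu^{-1}\in GL_n$. The
element $gu^{-1}$ lies in $P$ if $u$ normalizes $P$, and in $L$ if $u$ also
normalizes $L$. So $u\mapsto gu^{-1}$ gives compatible isomorphisms between
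$\operatorname{ad}(g)$ and the identity on the three quotient stacks
\[
(D\cap N(P)\cap N(L))/L\ \longleftarrow\ (D\cap N(P))/P\ \longrightarrow\ D/GL_n .
\]
Hence this diagram with $F$ is isomorphic to the same diagram with $F_0$. On
rational points, $u\in D^{F_0}$ corresponds to $u'=xux^{-1}\in D^F$, where
$x^{-1}F(x)=ug^{-1}$. We put $Y_S(u')=Y_S(u)$. Theorem 4.4 for $F$ now follows from
the case of $F_0$.

\para{4.9.}
We turn to (IV). Let $(V,Q)$ be a non-degenerate quadratic space of dimension
$2n+1$, with polar form $\beta$. Since $\fso(V)\simeq\wedge^2V$, an element
$\xi\in\fso(V)^*$ is an alternating form on $V$. The fibre $\CB_\xi$ consists of
the singular flags $V_1\subset\dots\subset V_n$ with $\xi(V_i,V_{i-1}^\perp)=0$. Let
$\xi$ be nilpotent, that is, $\CB_\xi\ne\emptyset$. Take $E$ as in 3.5, and $\s=d$.
Choose a bilinear form $b$ with $b(x,x)=Q(x)$. Let $\La=\La(\xi,b)$ be
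$V\otimes\CO$ with the hermitian form given on $V$ by
\[
h(x,y)=\vp^{-d/2}\bigl(\xi(x,y)+t\,b(x,y)+\bar t\,b(y,x)\bigr).
\]
It is integral, and $h[x]=Q(x)$ for $x\in V$. Let $S_0$ be the symbol
\[
\bigl(\{0,2d,\dots,2nd\},\ \{0,2d,\dots,2(n-1)d\}\bigr).
\]

\noindent(4.9.1)\ \ \emph{The form $h$ is non-degenerate, and the rational points of
$\CB_\xi$ are in bijection with the chains of Corollary 2.7 for $\La$ and $S_0$.}
\medskip

Changing $b$ adds to $h$ a form with values in $\CO$ on $\La$, given by an
alternating form on $V$. On $t^{-n}\La$ this changes $h$ by elements of
$t^{-2n}\CO$, and $h[\ ]$ by elements of $\Tr(t^{-2n}\CO)\subset\vp\CO_0$. So the
integral overlattices of colength at most $n$ do not depend on $b$. For
$0\ne x\in V$, the lattice $\La'=\La+\CO t^{-1}x$ is integral if and only if
$Q(x)=0$ and $\xi(x,V)=0$. In that case we may choose $b$ with $b(x,V)=0$. Then
$t^{-1}x$ is isotropic and lies in a self-dual plane of $\La'$. The complement of
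this plane is the lattice attached to the induced forms on $x^\perp/\Fq x$. By
induction, the rational points of $\CB_\xi$ correspond to the chains of integral
overlattices of length $n$.

Such a chain exists after base change. For suitable $b$, its last member is the sum
of $n$ self-dual planes and a line of norm $0$. The change of $h$ described above
preserves this property. So $h$ is non-degenerate, and
$\sum_i(\nu_i(\La)-\nu_i(S_0))=n$. Every integral lattice of rank $2n+1$ has
$\nu_i\ge\nu_i(S_0)$ for all $i$. Hence all our chains end with $\nu=\nu(S_0)$, and
(4.9.1) is proved.

The argument of 4.6 now shows that $e=\dim\CB_\xi$ equals
$\delta(\La)-\delta(S_0)$, and that the trace of $q^{-e}F$ on $H^{2e}(\CB_\xi)$ is
$\sum\mu(S_0,S)Y_S(\La)$. Let $\xi$ run over an $F$-stable orbit $C$, and $b$ over
its affine space. Each $P_i(\La)$ is at least its generic value, and $\delta(\La)$
is constant. So $\nu(\La)$ is constant. As in Proposition 3.8, $Y_S(\La)$ is the
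characteristic function of a local system $\CL_S$ on an open subset $\CC$ of the
product of $C$ with an affine space. By Chebotarev's theorem, the local system formed
by the spaces $H^{2e}(\CB_\xi)$, with Frobenius $q^{-e}F$, pulls back to
$\bigoplus\CL_S^{\oplus\mu(S_0,S)}$ on $\CC$. The map $\pi_1(\CC)\to\pi_1(C)$ is
surjective. So each $\CL_S$ with $\mu(S_0,S)>0$ descends to a summand $\CE_S$ on
$C$, and $Y_S(\xi)=Y_S(\La(\xi,b))$ does not depend on $b$. Together with (4.3.1)
this proves (i). It also shows that $Y_S$ depends only on the character $\chi_S$ of
the component group $A_G(\xi)$ that corresponds to $\CE_S$.

Since $\nu_{2i}-\nu_{2i-1}\le n<2d$, all intervals except the last have even length.
So the sets $J(S)$ with $\mu(S_0,S)>0$ are all the unions of intervals other than
the last, and the $Y_S$ form a group. For fixed $\xi\in C^F$, the map
$\chi_S\mapsto Y_S(\xi)$ is therefore a character of a group of quadratic characters
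of $A_G(\xi)$. It is evaluation at some $a\in A_G(\xi)$. The twist $\xi_a\in C^F$
satisfies $Y_S(\xi_a)=\chi_S(a)Y_S(\xi)=1$ for all $S$. This proves (ii) and
completes the proof of Theorem 4.4.

\para{4.10.}
We prove Theorem 4.5. Here $\s=d$, and a line with invariant $R_i$ gives a Jordan
block of size $R_i+d$. We omit the initial hyperbolic pair, which makes the symbols
stable and contributes no sign. The class $C$ then has $R=\nu=(0,2d,4d,6d)$, and
each index is an interval. The cuspidal pair of $SO_{4d}$ is the non-trivial local
system on the class $(d,3d)$. By Proposition 3.8 and Lemma 3.6, it is the
restriction of $\CE_{S_0}$ for $S_0=(\{0,2d,4d\},\{0\})$.

For $1\le i\le4$, let $S_i$ be the symbol on $C$ with $B=\{\nu_i\}$. Then
$\mu(S_0,S_i)>0$ and $Y_{S_i}=\eta_2\eta_4\eta_i$. By Lemma 3.6,
\[
Y_{S_1}(u)\,Y_{S_2}(u)\,Y_{S_3}(u)\,Y_{S_4}(u)=\eta_1\eta_2\eta_3\eta_4=-1
\qquad\text{for all }u\in C^F .
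\]
So by Theorem 4.2 both $q^e$ and $-q^e$ are eigenvalues of $F$ on
$H_c^{2e}(\CP_u,\dot\CE_0)$. Another Frobenius structure on $\CE_0$ multiplies all
eigenvalues by the same scalar. The theorem follows.

\para{4.11.}
Finally, let $L=T$ in the non-split form of $SO_{2n}$ or $\fso_{2n}$. Then $F$ acts
non-trivially on the Weyl group $W_n'$ of type $D_n$, and $Y_j$ depends on the choice
of an extension of $V_j$ to the Weyl group $W_n$ of type $B_n$. Take for $S_0$ the
symbol of the zero module. Then $\CP_V$ consists of two copies of $\CB_u$. They are
exchanged by the involution $\iota$ that changes the last member of a flag. The group
$W_n=W_n'\langle\iota\rangle$ acts on $H^{2e}(\CP_V)$ by the representation induced
from the Springer representation, and this action commutes with $F$ and $\Aut(V)$. So
the $M_S$ are irreducible $W_n$-modules. For $A\ne B$, those attached to $(A,B)$ and
$(B,A)$ are the two extensions of one $V_j$. Theorem 4.2 says that $Y_j=Y_S$ when the
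extension $M_S$ is used.

It remains to identify $M_S$. By the restriction theorem ([L1, 8.3], [X3]) and
Theorem 4.2 for flags of length one, its restriction to $W_{n-1}$ is
$\bigoplus_{S'\to S}M_{S'}$. Subtract $S_0$ from $S$ entry by entry, and let
$\lambda_A,\lambda_B$ be the partitions left in the two rows. Then $M_S$ is the module
labelled by $(\lambda_B;\lambda_A)$, where $((n);\emptyset)$ is the unit
representation. This is clear for $n=1$. For $n=2$ it follows from the restriction,
together with the fact that the regular class carries the characters trivial on
$W_2'$. For $n\ge3$ an irreducible $W_n$-module is determined by its restriction to
$W_{n-1}$. For the group $SO^-_{2n}$ this is consistent with [S2, Theorem 4.3 (ii)].

\begin{thebibliography}{LuS}
\bibitem[B]{B} C. N. Beli, Integral spinor norm groups over dyadic local fields,
J. Number Theory 102 (2003), 125--182.
\bibitem[D]{D} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980),
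137--252.
\bibitem[G]{G} M. Geck, Computing Green functions in small characteristic,
arXiv:1904.06970.
\bibitem[H]{H} Y. Hironaka, Spherical functions of hermitian and symmetric forms I,
Japan. J. Math. 14 (1988).
\bibitem[J]{J} R. Jacobowitz, Hermitian forms over local fields, Amer. J. Math. 84
(1962), 441--465.
\bibitem[Lu]{Lu} F. L\"ubeck, Green functions in small characteristic,
arXiv:2403.18190.
\bibitem[LuS]{LuS} F. L\"ubeck and T. Shoji, Generalized Green functions and
unipotent classes for finite reductive groups, IV, arXiv:2408.16960.
\bibitem[L1]{L1} G. Lusztig, Intersection cohomology complexes on a reductive group,
Invent. Math. 75 (1984), 205--272.
\bibitem[L2]{L2} G. Lusztig, Character sheaves V, Adv. Math. 61 (1986), 103--155.
\bibitem[L3]{L3} G. Lusztig, Character sheaves on disconnected groups II,
Represent. Theory 8 (2004), 72--124.
\bibitem[LS]{LS} G. Lusztig and N. Spaltenstein, On the generalized Springer
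correspondence for classical groups, Adv. Stud. Pure Math. 6 (1985), 289--316.
\bibitem[MS]{MS} G. Malle and K. Sorlin, Springer correspondence for disconnected
groups, Math. Z. 246 (2004), 291--319.
\bibitem[Mi]{Mi} J. Milnor, On isometries of inner product spaces, Invent. Math. 8
(1969), 83--97.
\bibitem[Se]{Se} J.-P. Serre, Local Fields, Graduate Texts in Math. 67, Springer,
1979.
\bibitem[S1]{S1} T. Shoji, Generalized Green functions and unipotent classes for
finite reductive groups, I, arXiv:math/0507057.
\bibitem[S2]{S2} T. Shoji, Generalized Green functions and unipotent classes for
finite reductive groups, II, arXiv:math/0611415.
\bibitem[S3]{S3} T. Shoji, Generalized Green functions and unipotent classes for
finite reductive groups, III, arXiv:2004.04883.
\bibitem[Sp]{Sp} N. Spaltenstein, Classes unipotentes et sous-groupes de Borel,
Lecture Notes in Math. 946, Springer, 1982.
\bibitem[Wa]{Wa} J.-L. Waldspurger, Int\'egrales orbitales nilpotentes et endoscopie
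pour les groupes classiques non ramifi\'es, Ast\'erisque 269 (2001).
\bibitem[W]{W} C. T. C. Wall, Quadratic forms on finite groups II, Bull. London
Math. Soc. 4 (1972), 156--160.
\bibitem[X1]{X1} T. Xue, Nilpotent orbits in classical Lie algebras over finite
fields of characteristic 2 and the Springer correspondence, arXiv:0808.2995.
\bibitem[X2]{X2} T. Xue, Nilpotent orbits in the dual of classical Lie algebras in
characteristic 2 and the Springer correspondence, arXiv:0808.2998.
\bibitem[X3]{X3} T. Xue, Combinatorics of the Springer correspondence for classical
Lie algebras and their duals in characteristic 2, arXiv:0911.1350.
\end{thebibliography}

\end{document}
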